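\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mR}{\mathcal{R}}
\newcommand{\mU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\nl}{\mathrm{nl}}
\newcommand{\G}{\mathrm{G}}
\DeclareMathOperator{\mdim}{mdim}
\DeclareMathOperator{\Var}{Var}
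\newcommand{\madim}{\mdim_{\mathrm A}}
\newcommand{\mrdim}{\mdim_{\mathrm R}}

\begin{document}

\title[Mean Assouad dimension and noisy compressed sensing]{Mean Assouad dimension of stationary sources, with applications to noisy compressed sensing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Mean Assouad dimension, information dimension, compressed sensing, noise sensitivity, phase transition, universal decoding.}
\subjclass[2020]{94A12, 94A17, 28A80, 37A35, 37B40.}

\begin{abstract}
We determine how many noisy linear measurements per sample are needed to recover a stationary ergodic process with mean square error proportional to the noise variance. This threshold was introduced by Wu and Verd\'u, who showed that for certain memoryless sources it equals the information dimension. We prove that in general it is a two-scale quantity, the \textit{mean Assouad dimension} of the process, modelled on an invariant of Huo and \'Spiewak. It is the same for random, optimal and adaptive measurements, and it is attained by a decoder which does not know the source. It can equal one for a memoryless source of information dimension zero, so linear encoders can be far worse than nonlinear ones. For Gaussian matrices we also find the threshold for every H\"older rate of recovery.
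\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Background}
Many notions of dimension count cells of one small size. The Minkowski dimension of a set and R\'enyi's information dimension of a distribution \cite{Ren59} are of this kind. So are their versions per unit of time, the metric mean dimension of a dynamical system \cite{LW00} and the information dimension rate of a stationary process \cite{GK19}. The Assouad dimension compares two sizes. It bounds the number of cells of size $\rho$ inside one cell of size $r$, uniformly over all pairs $\rho<r$; see \cite{Fra21}, and \cite{FY18} for the spectrum obtained by tying $\rho$ to $r$. Huo and \'Spiewak \cite{HS26} recently carried this over to dynamics. They count inside Bowen balls, let the length of the orbit tend to infinity, and only then ask for uniformity in the two scales. The result is the \textit{mean Assouad dimension}, which they compute for full shifts, band-limited functions and carpet systems.

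Single-scale dimensions are known to govern analog compression and noiseless compressed sensing \cite{WV10,GS20}. Our subject is the effect of noise. One observes $\lfloor Rn\rfloor$ linear combinations of $n$ consecutive samples of a process, each corrupted by Gaussian noise of variance $\sigma^2$. What is the least rate $R$ for which, as $n\to\infty$, the mean square error per sample is $O(\sigma^2)$ uniformly in $\sigma$? Wu and Verd\'u \cite{WV12} studied this \textit{phase transition of the noise sensitivity} for i.i.d.\ samples. If nonlinear encoders are allowed, they proved that the threshold is the upper information dimension. For optimal and for Gaussian matrices they obtained the same value when the marginal is a sufficiently regular mixture of a discrete and an absolutely continuous distribution. Granting the replica prediction, they obtained it also when the MMSE dimension of \cite{WV11} exists. Donoho, Javanmard and Montanari \cite{DJM13} constructed matrices with bounded noise sensitivity at all rates above the upper MMSE dimension. For i.i.d.\ samples one therefore has
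\begin{equation}\label{eq:known}
\begin{split}
\text{upper information dimension}&\leq\text{threshold for optimal matrices}\\
&\leq\text{upper MMSE dimension}.
\end{split}
\end{equation}
To our knowledge, the middle term has not been determined for a general marginal, and it has remained open whether linearity of the encoder can raise the threshold at all. The replica formula has since been proved \cite{RP19,BKMMZ19}, but these results concern random matrices and independent samples.

Less is known for processes with memory. Jalali and Poor \cite{JP17} gave a universal decoder for $\psi^*$-mixing processes at rates above a mean information dimension, and Gutman and \'Spiewak \cite{GS25} proved a noiseless converse under regularity assumptions. Recovery guarantees in terms of rate distortion were obtained in \cite{RJEP17}, and upper and lower bounds for arbitrary priors, in terms of covering numbers at one scale, in \cite{JKDP21}. These works do not locate the transition of the noise sensitivity.

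\subsection{Results}
We solve the problem for all stationary ergodic processes of finite variance, using the two-scale count of \cite{HS26}. Let $H_j$ be the entropy rate, in bits, of the process rounded to multiples of $2^{-j}$. Our main result (Theorem \ref{thm:main}) says that the threshold is
\[
\madim(X)=\lim_{m\to\infty}\ \sup_{j\geq0}\ \frac{H_{j+m}-H_j}{m}.
\]
No mixing or regularity is assumed. The value is the same for optimal matrices, for adaptive measurements, and for random matrices with any centred entry distribution of finite positive variance. With Gaussian matrices it is attained by one decoder, which needs no knowledge of the source and tolerates adversarial noise. Each inequality in \eqref{eq:known} can be strict. In particular, there is an i.i.d.\ source for which any positive rate suffices with a nonlinear encoder, while every linear scheme needs rate one (Corollary \ref{cor:gap}).

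For Gaussian matrices we also locate the error at each noise level: it lies at the scales where $H_j-Rj$ is nearly minimal (Theorem \ref{thm:scale}). This gives the threshold for an error $O(\sigma^{2\theta})$, for every $\theta\in(0,1)$, as a dimension spectrum. Finally, the invariant of \cite{HS26} itself acquires an operational meaning. For a subshift of $[0,1]^\Z$, it is the rate needed for a bound on the noise sensitivity common to all ergodic sources in the subshift (Theorem \ref{thm:subshift}).

Several ingredients of the proofs are borrowed. Decoding to the simplest candidate consistent with the data is the principle of \cite{Don02,JP17}. Summing local covering numbers over dyadic shells goes back to Le Cam \cite{LeC73}, and was used for random projections of sets of finite Assouad dimension in \cite{Ols02}. Lemma \ref{lem:mass} is a version for balls of Barron's code length inequality \cite{Bar85}. The first moment estimate in Subsection \ref{sec:scale} is in the spirit of Kaufman's projection argument \cite{Kau68} and of \cite{GS25}.

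\subsection{Organization of the paper}
Section \ref{sec:def} defines the dimensions. Section \ref{sec:basic} compares them and proves a variational principle linking them to \cite{HS26}. Examples are computed in Section \ref{sec:examples}. The results on compressed sensing are stated and proved in Section \ref{sec:cs}. Section \ref{sec:other} shows that some other natural formulae for the thresholds are false.

\section{Mean Assouad dimension of sources}\label{sec:def}

We recall the invariant of \cite{HS26} in the case that we need, then the information dimension rate, and then combine the two. All logarithms are to base $2$.

\subsection{Mean Assouad dimension of subshifts}
Let $T$ be the shift on $[0,1]^\Z$. A \textbf{subshift} is a non-empty closed set $\mS\subset[0,1]^\Z$ with $T\mS=\mS$. Put
\[
d(x,y)=\sum_{i\in\Z}2^{-|i|}|x_i-y_i|,\qquad d_n(x,y)=\max_{0\leq i<n}d(T^ix,T^iy).
\]
Let $B_{d_n}(x,r)$ be the closed ball in $\mS$, and let $N_{d_n}(K,\rho)$ be the least number of sets of $d_n$-diameter at most $\rho$ which cover $K$. By subadditivity \cite[Proposition 2.1]{HS26}, the limit
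\[
S(\mS,r,\rho)=\lim_{n\to\infty}\frac1n\sup_{x\in\mS}\log N_{d_n}(B_{d_n}(x,r),\rho)
\]
exists. The \textbf{mean Assouad dimension} of $\mS$ is
\[
\madim(\mS)=\inf\Big\{s>0:\ \underset{C>0}{\exists}\ \underset{0<\rho<r}{\forall}\ S(\mS,r,\rho)\leq s\log(r/\rho)+C\Big\}.
\]
Requiring the covering sets to be open, as in \cite{HS26}, does not change this number.

\subsection{Entropy rates and information dimension}
A \textbf{source} is a stationary real-valued process $X=(X_i)_{i\in\Z}$ with $\E X_0^2<\infty$. It is \textbf{memoryless} if the $X_i$ are independent. We write $X^n=(X_0,\ldots,X_{n-1})$ and denote the law of $X^n$ by $\mu_n$. For $j\in\Z$ let $[t]_j=2^{-j}\lfloor2^jt\rfloor$, applied coordinatewise to vectors, and set
\[
H_j=H_j(X)=\lim_{n\to\infty}\frac1nH([X^n]_j).
\]
We use the standard properties of entropy $H$, differential entropy $h$ and mutual information $I$ \cite{CT06}. The moment assumption gives $H([X_0]_j)<\infty$, and for $j\leq l$
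\begin{equation}\label{eq:increments}
0\leq H_l-H_j\leq H([X_0]_l\mid[X_0]_j)\leq l-j.
\end{equation}
The \textbf{lower and upper information dimension rates} \cite{GK19} are
\[
\underline d(X)=\liminf_{j\to\infty}\frac{H_j}{j},\qquad\overline d(X)=\limsup_{j\to\infty}\frac{H_j}{j}.
\]
For a memoryless source they are R\'enyi's information dimensions of $X_0$.

Let $P_j(x)=\{y\in\R^n:[y]_j=[x]_j\}$ be the dyadic cube of level $j$ containing $x$. If $X$ is ergodic, the Shannon--McMillan--Breiman theorem for countable alphabets of finite entropy \cite{Chu61} states that
\begin{equation}\label{eq:smb}
-\frac1n\log\mu_n(P_j(X^n))\longrightarrow H_j\quad\text{almost surely.}
\end{equation}

\subsection{Mean Assouad dimension and recovery spectrum of a source}
By \eqref{eq:smb}, a typical cube of level $j$ contains about $2^{n(H_l-H_j)}$ typical cubes of level $l$. So $H_l-H_j$ plays the role of $S(\mS,2^{-j},2^{-l})$. We define the \textbf{mean Assouad dimension} of the source by
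\[
\madim(X)=\inf\Big\{s>0:\ \underset{C>0}{\exists}\ \underset{0\leq j\leq l}{\forall}\ H_l-H_j\leq s(l-j)+C\Big\}.
\]
For $\theta\in(0,1)$ we define its \textbf{recovery spectrum} by
\begin{equation}\label{eq:spectrum}
\mrdim^\theta(X)=\limsup_{j\to\infty}\ \min_{j<w\leq j/\theta}\ \frac{H_w-H_j}{w-j},
\end{equation}
where $j$ and $w$ are integers. The name is explained by Corollary \ref{cor:holder}.

\section{Basic properties}\label{sec:basic}

\subsection{Comparison of the dimensions}

\begin{prop}\label{prop:compare}
For every source,
\[
\madim(X)=\lim_{m\to\infty}\frac1m\sup_{j\geq0}(H_{j+m}-H_j).
\]
Moreover, $\overline d(X)\leq\madim(X)\leq1$, and for all $\theta\in(0,1)$
\[
\underline d(X)\leq\mrdim^\theta(X)\leq\madim(X).
\]
\end{prop}

\begin{proof}
The sequence $a_m=\sup_{j\geq0}(H_{j+m}-H_j)$ is subadditive, and $a_m\leq m$ by \eqref{eq:increments}. Hence $a_m/m$ converges. The sequence $a_m-sm$ is bounded above if $s$ exceeds the limit, and unbounded if $s$ is below it. This proves the formula. The bound on $\overline d(X)$ follows from $H_m-H_0\leq a_m$. Taking $w=\lfloor j/\theta\rfloor$ in \eqref{eq:spectrum} gives $\mrdim^\theta(X)\leq\madim(X)$. Finally, if $s>\mrdim^\theta(X)$, there are integers $j_0<j_1<\cdots$ with $H_{j_{i+1}}-H_{j_i}\leq s(j_{i+1}-j_i)$. Summing gives $\underline d(X)\leq s$.
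\end{proof}

\subsection{A variational principle}
Let $\mE(\mS)$ be the class of ergodic sources whose sample paths lie in the subshift $\mS$. Variational principles for single-scale mean dimensions have been much studied; see for instance \cite{LT19,CP26,GPW26}. Here is a two-scale one.

\begin{prop}\label{prop:vp}
For every subshift $\mS$, the number $\madim(\mS)$ is the infimum of all $s>0$ for which there is $C$ with
\[
H_l(X)-H_j(X)\leq s(l-j)+C\quad\text{for all }X\in\mE(\mS)\text{ and }0\leq j\leq l.
\]
\end{prop}

\begin{proof}
Fix $0\leq j\leq l$. Let $M_n$ be the largest number of distinct words $[x^n]_l$, $x\in\mS$, which share the same word $[x^n]_j$. This sequence is submultiplicative, so $\Theta(j,l)=\lim\frac1n\log M_n$ exists. We compare $\Theta$ with both sides.

Put $L=l+1$. If $|x_i-y_i|\leq\eps$ for $-L\leq i<n+L$, then $d_n(x,y)\leq3\eps+2^{-l}$. The points of a ball $B_{d_n}(x,2^{-j})$ have at most $3^n$ words of level $j$ on $[0,n)$. Sorting them by their words of level $l$ on $[-L,n+L)$ gives at most $3^nM_n(2^l+1)^{2L}$ sets of $d_n$-diameter at most $2^{2-l}$. For $j=0$ this applies to all of $\mS$, and hence to balls of any radius. Conversely, the points with a given word of level $j$ on $[-L,n+L)$ lie in one $d_n$-ball of radius $2^{2-j}$. A set of $d_n$-diameter at most $2^{-l}$ has at most $2^n(2^l+1)^{2L}$ words of level $l$ on that interval. Thus
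\[
S(\mS,2^{-j},2^{2-l})\leq\Theta(j,l)+2,\qquad\Theta(j,l)\leq S(\mS,2^{2-j},2^{-l})+1.
\]
Since $S$ is monotone in each scale, $\madim(\mS)$ is the infimum of the $s>0$ for which $\Theta(j,l)-s(l-j)$ is bounded above. It remains to prove
\begin{equation}\label{eq:vp}
\Theta(j,l)-2\leq\sup_{X\in\mE(\mS)}\big(H_l(X)-H_j(X)\big)\leq\Theta(j,l).
\end{equation}

The second inequality holds because $H([X^n]_l\mid[X^n]_j)\leq\log M_n$. For the first we use the usual argument for the conditional variational principle, cf.\ \cite{DS02}. Let $\mA=2^{-l}\Z\cap[0,1]$. Choose $M_n$ points $x\in\mS$ as in the definition of $M_n$, and let $\nu_n$ be uniform on the corresponding pairs $(x,[x]_l)\in\mS\times\mA^\Z$. Denote the coordinate processes by $(X,U)$, and put $V=[U]_j$. Then $\log M_n=H_{\nu_n}(U^n\mid V^n)$. Let $\bar\nu_n$ be the average of the first $n$ shifts of $\nu_n$.

Fix $b\in\N$. For each of the $b$ possible offsets, cut $[0,n)$ into consecutive blocks of length $b$ and at most $2b$ remaining places. Conditional entropy is subadditive, and concave in the joint law. Summing over the offsets therefore gives
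\[
b\log M_n\leq nH_{\bar\nu_n}(U^b\mid V^b)+2b^2\log\#\mA.
\]
A weak limit point $\nu$ of $(\bar\nu_n)$ is invariant and satisfies $b\,\Theta(j,l)\leq H_\nu(U^b)-H_\nu(V^b)$ for all $b$. So the entropy rate of $U$ exceeds that of $V$ by at least $\Theta(j,l)$. Entropy rates integrate over the ergodic decomposition, hence the same holds for some ergodic component of $\nu$. We may choose it to be carried, like $\nu$, by the closed set on which
\[
V_i\leq U_i\leq X_i\leq U_i+2^{-l}\leq V_i+2^{-j}\quad\text{for all }i.
\]
There $U_i$ takes at most two values given $[X_i]_l$, and $[X_i]_j$ takes at most two values given $V_i$. Hence $H_l(X)-H_j(X)\geq\Theta(j,l)-2$ for this component.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Mixtures}

\begin{example}\label{ex:mixture}
Suppose that the atoms of $X_0$ have total mass $1-\gamma$. Given $\eps>0$, choose a non-empty finite set $F$ with $\PP(X_0\notin F)\leq\gamma+\eps$. Revealing whether $X_0\in F$ in \eqref{eq:increments} gives
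\[
H_l-H_j\leq1+\log\#F+(\gamma+\eps)(l-j).
\]
So $\madim(X)\leq\gamma$. If $X$ is memoryless and the non-atomic part of its marginal is absolutely continuous, then $\overline d(X)=\gamma$ by \cite{Ren59}, and hence $\madim(X)=\gamma$. This is the case treated in \cite{WV12}.
\end{example}

\begin{example}\label{ex:harmonic}
Let $F=\{0\}\cup\{1/m:m\in\N\}$ and $\mS=F^\Z$. By Example \ref{ex:mixture}, every $X\in\mE(\mS)$ has $\madim(X)=0$. However, $F$ meets each of the $2^j$ dyadic intervals of level $2j$ in $[0,2^{-j})$. The memoryless source which is uniform on one point from each of them has $H_{2j}-H_j=j$. So $\madim(\mS)=1$, in agreement with the computation for full shifts in \cite{HS26}. Thus the constant in Proposition \ref{prop:vp} must be common to all sources.
\end{example}

\subsection{Restricted digits}
For an infinite set $E\subset\N$, let $X^E$ be the memoryless source whose marginal is the law of $\sum_{i\in E}\eps_i2^{-i}$, where the $\eps_i$ are independent fair bits. Then $H_j=\#(E\cap[1,j])$ for $j\geq0$. So $\underline d(X^E)$ and $\overline d(X^E)$ are the lower and upper densities of $E$, while $\madim(X^E)$ is its upper Banach density.

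\begin{example}\label{ex:digits}
Let $0\leq\alpha\leq\beta\leq1$ and $\beta>0$. Put $E_t=\{i\in\N:\lfloor ti\rfloor>\lfloor t(i-1)\rfloor\}$. Let $E$ agree with $E_\beta$ on the intervals $[2^m,2^m+m)$, $m\geq1$, and with $E_\alpha$ elsewhere. These intervals have density zero and unbounded lengths, and an interval of length $L\geq2$ meets $O(\log L)$ of them. Hence
\[
\underline d(X^E)=\overline d(X^E)=\alpha,\qquad\madim(X^E)=\beta.
\]
\end{example}

\begin{example}\label{ex:spectrum}
Let $E=\N\cap\bigcup_{m\geq0}(4^m,2\cdot4^m]$. Then $\underline d(X^E)=\frac13$, $\overline d(X^E)=\frac23$, $\madim(X^E)=1$ and
\[
\mrdim^\theta(X^E)=\min\Big\{1,\ \max\Big\{\frac13,\frac{\theta}{1-\theta}\Big\}\Big\}.
\]
Indeed, for $j=4^m$ the quotient in \eqref{eq:spectrum} equals $1$ for $w\leq2j$, equals $j/(w-j)$ for $2j\leq w\leq4j$, and is at least $\frac13$ afterwards. This gives the lower bound, and the formula for $\theta\geq\frac12$. For the upper bound with $\theta<\frac12$, take $w=\min\{\lfloor j/\theta\rfloor,4^{m+1}\}$ when $4^m\leq j<4^{m+1}$.
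\end{example}

\section{Noise sensitivity of linear measurements}\label{sec:cs}

\subsection{Definitions and results}
We write $|\cdot|$ for the Euclidean norm. For $x\in\R^n$ we put $\|x\|=|x|/\sqrt n$, and $B(x,r)$ is the closed ball for $\|\cdot\|$. An event holds \textbf{with high probability} if its probability tends to one as $n\to\infty$, all other parameters being fixed.

Fix a rate $R>0$ and a noise level $\sigma>0$, and put $k=\lfloor Rn\rfloor$. Let $N$ be a standard Gaussian vector in $\R^k$ and $\omega$ a random seed, with $X,N,\omega$ independent. A \textbf{linear scheme} produces the observations
\[
Y_i=\langle a_i,X^n\rangle+\sigma N_i\quad(1\leq i\leq k),\qquad\text{where}\quad\sum_{i=1}^k\E|a_i|^2\leq k,
\]
and $a_i\in\R^n$ is a measurable function of $\omega,Y_1,\ldots,Y_{i-1}$. Its \textbf{error} is
\[
\E\big\|X^n-\E[X^n\mid\omega,Y]\big\|^2,
\]
the least mean square error per sample of any estimator. We consider the upper limits, as $n\to\infty$, of three quantities:
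\begin{itemize}
\item $D_\ad(R,\sigma)$, for the infimum of the error over all schemes, which may be adaptive;
\item $D_\opt(R,\sigma)$, for the infimum over deterministic matrices $A$ with rows $a_i$;
\item $D_\xi(R,\sigma)$, for the error when $\omega=A$ is a matrix of independent entries distributed as $\xi/\sqrt n$, where $\E\xi=0$ and $\E\xi^2=1$. If $\xi$ is Gaussian we write $D_\G$.
\end{itemize}
The optimal schemes may depend on $\sigma$ and on the law of $X$. For $*\in\{\ad,\opt,\xi\}$, the \textbf{noise sensitivity} and its \textbf{threshold} are
\[
\zeta_*(X,R)=\sup_{\sigma>0}\frac{D_*(R,\sigma)}{\sigma^2},\qquad\mR_*(X)=\inf\{R>0:\zeta_*(X,R)<\infty\}.
\]
In \cite{WV12}, $\mR_\opt$ and $\mR_\xi$ are denoted by $\mR_L^*$ and $\mR_L$. Replacing the matrix by an arbitrary Borel map $f:\R^n\to\R^k$ with $\E|f(X^n)|^2\leq k$ defines the nonlinear threshold $\mR_\nl(X)$. Wu and Verd\'u \cite{WV12} proved that $\mR_\nl(X)=\overline d(X)$ for every non-constant memoryless source.

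\begin{thm}\label{thm:main}
For every ergodic source $X$ and every $\xi$ as above,
\[
\mR_\ad(X)=\mR_\opt(X)=\mR_\xi(X)=\madim(X).
\]
Moreover, there are Borel decoders $\Delta_l$, $l\geq0$, not depending on the source, with the following property. If $A$ is Gaussian and $R>\madim(X)$, then there is $K<\infty$ such that for every $l\geq0$, with high probability,
\[
\|\Delta_l(A,AX^n+e)-X^n\|\leq K2^{-l}\quad\text{for all }e\in\R^k\text{ with }|e|\leq2^{1-l}\sqrt k.
\]
\end{thm}

\begin{cor}\label{cor:gap}
For all $0\leq\alpha\leq\beta\leq1$ with $\beta>0$, there is a memoryless source with values in $[0,1]$ such that
\[
\mR_\nl(X)=\alpha\qquad\text{and}\qquad\mR_\ad(X)=\mR_\opt(X)=\mR_\xi(X)=\beta.
\]
\end{cor}

\begin{proof}
Apply Theorem \ref{thm:main} and the result of \cite{WV12} just quoted to Example \ref{ex:digits}.
\end{proof}

For the rest of this section we put
\[
\psi(j)=H_j-Rj\quad(j\in\Z),\qquad c=5R+10.
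\]
Since $\psi(j)\to+\infty$ as $j\to-\infty$, the set
\[
J_l=\Big\{j\leq l:\ \psi(j)<\min_{i\leq l}\psi(i)+c\Big\}
\]
is finite and non-empty.

\begin{thm}\label{thm:scale}
Let $X$ be an ergodic source and $l\geq0$. Then
\[
D_\G(R,2^{-l})\leq4^{-\min J_l}.
\]
If $l\notin J_l$, then also
\[
D_\G(R,2^{-l})\geq\tfrac18\,4^{-\max J_l}.
\]
\end{thm}

For memoryless sources, the replica formula \cite{RP19,BKMMZ19} gives the exact limiting error through a minimization over one variable. Theorem \ref{thm:scale} can be seen as a coarse version of that formula which needs no independence.

\begin{cor}\label{cor:holder}
Let $X$ be an ergodic source. Then
\[
\inf\Big\{R>0:\lim_{\sigma\to0}D_\G(R,\sigma)=0\Big\}=\underline d(X),
\]
and for every $\theta\in(0,1)$
\[
\inf\Big\{R>0:\sup_{\sigma>0}\frac{D_\G(R,\sigma)}{\sigma^{2\theta}}<\infty\Big\}=\mrdim^\theta(X).
\]
\end{cor}

In Example \ref{ex:spectrum}, for instance, the supremum of the admissible exponents $\theta$ at a rate $R\in(\frac13,1)$ is $R/(1+R)$. Nothing changes when $R$ passes the upper information dimension $\frac23$.

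\begin{thm}\label{thm:subshift}
For every subshift $\mS\subset[0,1]^\Z$ and each $*\in\{\ad,\opt,\xi\}$,
\[
\inf\Big\{R>0:\sup_{X\in\mE(\mS)}\zeta_*(X,R)<\infty\Big\}=\madim(\mS).
\]
\end{thm}

\begin{rem}
We make no claim about the behaviour exactly at a threshold, or about the computational cost of the decoders. The case $\sigma=0$, studied in \cite{JP17,GS25}, is a different problem, since there the decoder can use scales which shrink with $n$.
\end{rem}

\subsection{Preparations for the proofs}
In this subsection $X$ is ergodic. Comparison with the Gaussian integral shows that a Euclidean ball of radius $t\sqrt n$ in $\R^n$ has volume at most
\begin{equation}\label{eq:volume}
(2\pi e)^{n/2}t^n.
\end{equation}
The first lemma says that no measure can give a typical ball much more mass than $2^{-nH_j}$.

\begin{lem}\label{lem:mass}
Let $Q_n$ be Borel measures on $\R^n$ of total mass at most one, and let $j\in\Z$. With high probability,
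\[
Q_n\big(B(X^n,2^{-j})\big)\leq2^{-n(H_j-6)}.
\]
\end{lem}

\begin{proof}
For a dyadic cube $P$ of level $j$, let $P^*$ be its closed $2^{-j}$-neighbourhood for $\|\cdot\|$. If $u\in P^*$, then $P\subset B(u,2^{1-j})$. By \eqref{eq:volume}, each $u$ lies in at most $(2\sqrt{2\pi e})^n\leq2^{4n}$ of the sets $P^*$. Hence $\sum_PQ_n(P^*)\leq2^{4n}$. The cubes with $Q_n(P^*)>2^{5n}\mu_n(P)$ therefore have total $\mu_n$-measure at most $2^{-n}$. Now use $B(X^n,2^{-j})\subset P_j(X^n)^*$ and \eqref{eq:smb}.
\end{proof}

Next comes a standard mixture construction from universal coding.

\begin{lem}\label{lem:weights}
For $l\in\Z$ and $n\in\N$ there are positive weights $Q_{l,n}$ on $(2^{-l}\Z)^n$, of total mass at most one, such that for every ergodic source, with high probability,
\[
Q_{l,n}([X^n]_l)\geq2^{-n(H_l+2)}.
\]
\end{lem}

\begin{proof}
Let $\mA=2^{-l}\Z$, and let $q_0$ be the probability on $\mA$ proportional to $(1+a^2)^{-1}$. A \textit{model} consists of $b\in\N$ and a finitely supported function $q(a\mid v)$ on $\mA\times\mA^b$, with non-negative rational values and $\sum_aq(a\mid v)\leq1$ for each $v$. It gives $u\in\mA^n$ the weight
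\[
\prod_{0\leq i<\min\{b,n\}}q_0(u_i)\prod_{b\leq i<n}\frac{q_0(u_i)+q(u_i\mid u_{i-b},\ldots,u_{i-1})}{2}.
\]
These weights have total mass at most one. Enumerate the countably many models, and let $Q_{l,n}$ be the sum of their weights with coefficients $2^{-1},2^{-2},\ldots$.

Given a source, put $U=[X]_l$ and choose $b$ with $H(U_b\mid U^b)<H_l+1$. Let $q$ tend pointwise, through models, to the conditional probabilities of $U_b$ given $U^b$. The function $-\log q_0(U_0)$ is integrable. So by dominated convergence some model satisfies
\[
\E\Big[-\log\frac{q_0(U_b)+q(U_b\mid U^b)}2\Big]<H_l+2.
\]
The ergodic theorem, applied to this model, finishes the proof.
\end{proof}

\begin{lem}\label{lem:matrix}
Let $A$ be the random matrix associated with $\xi$.
\begin{enumerate}
\item As $n\to\infty$, $\PP(|Av|>2\|v\|\sqrt k)\to0$ uniformly in $v\in\R^n$.
\item If $\xi$ is Gaussian, then for all $v\neq0$ and $t>0$
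\begin{equation}\label{eq:smallball}
\PP(|Av|\leq t\sqrt k)\leq(2t/\|v\|)^k.
\end{equation}
\item For general $\xi$ and fixed $b,\tau,t>0$, inequality \eqref{eq:smallball} holds for all large $n$ and all $v$ with $\max_i|v_i|\leq b$ and $\|v\|\geq\tau$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Given $\eps>0$, write $\xi=\xi'+\xi''$ with both terms centred, $\xi'$ bounded and of variance at most one, and $\Var\xi''\leq\eps$. Split $A=A'+A''$ accordingly, and let $\|v\|=1$. Then $|A'v|^2$ has mean at most $k$ and variance $O(k)$, uniformly in $v$. So $\PP(|A'v|>\frac32\sqrt k)=O(1/k)$. By Markov's inequality, $\PP(|A''v|>\frac12\sqrt k)\leq4\eps$.

(2) If $a$ is a row of $A$, Markov's inequality and independence give
\[
\PP(|Av|\leq t\sqrt k)\leq\Big(\sqrt e\ \E e^{-\langle a,v\rangle^2/2t^2}\Big)^k.
\]
In the Gaussian case the expectation is $(1+\|v\|^2/t^2)^{-1/2}\leq t/\|v\|$.

(3) The variable $\langle a,v\rangle/\|v\|$ is a sum of independent copies of $\xi$, with coefficients $v_i/|v|$ of modulus at most $b/(\tau\sqrt n)$. By Lindeberg's theorem it converges in law to a standard Gaussian, uniformly over the vectors in question. The functions $z\mapsto e^{-\|v\|^2z^2/2t^2}$ are uniformly bounded and uniformly Lipschitz, since $\|v\|\leq b$. So for large $n$ the expectation above exceeds its Gaussian value by at most $t/(5b)\leq t/(5\|v\|)$. Finally, $\frac65\sqrt e<2$.
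\end{proof}

\begin{lem}\label{lem:mse}
Suppose that a sequence of schemes has estimators $\widehat X^n$ with $\|\widehat X^n-X^n\|\leq\delta$ with high probability. Then the upper limit of its errors is at most $\delta^2$.
\end{lem}

\begin{proof}
Project $\widehat X^n$ to the ball $B(0,b)$, where $b^2=\E X_0^2+1$. By the ergodic theorem $X^n$ lies in this ball with high probability, and then the projection does not increase the distance to $X^n$. The new squared distance is always at most $2b^2+2\|X^n\|^2$. These variables are uniformly integrable, as they converge in $L^1$.
\end{proof}

\subsection{Calculation of the threshold: upper bound}
For $l\in\Z$, let $\Delta_l(A,y)$ be a point of largest weight $Q_{l,n}$ in the set
\[
\{u\in(2^{-l}\Z)^n:\ |Au-y|\leq4\cdot2^{-l}\sqrt k\}.
\]
Such a point exists if the set is non-empty, because the weights are positive and summable. Ties are broken by a fixed enumeration, and the value is $0$ if the set is empty. Let $\Delta_l^b$ be defined in the same way, with $u$ restricted to $[-b,b]^n$.

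\begin{prop}\label{prop:decoder}
Let $X$ be ergodic, and let $j_0<l$ be integers such that
\begin{equation}\label{eq:record}
\psi(j)\geq\psi(l)+c\quad\text{for all }j\leq j_0.
\end{equation}
If $A$ is Gaussian, then with high probability
\[
\|\Delta_l(A,AX^n+e)-X^n\|\leq2^{-j_0-1}\quad\text{whenever }|e|\leq2^{1-l}\sqrt k.
\]
The same holds for general $\xi$, with $\Delta_l^b$ in place of $\Delta_l$, if $|X_0|\leq b$ almost surely and $b\in2^{-l}\Z$.
\end{prop}

\begin{proof}
Let $\mU$ be the set of lattice points $u$ with $Q_{l,n}(u)\geq2^{-n(H_l+2)}$. In the second case, keep only those in $[-b,b]^n$. Then $\#\mU\leq2^{n(H_l+2)}$. Fix $j_1\leq j_0$ so negative that
\begin{equation}\label{eq:far}
H_l+2<R(l-j_1-4).
\end{equation}
By Lemmas \ref{lem:weights} and \ref{lem:mass}, with high probability $[X^n]_l\in\mU$ and
\begin{equation}\label{eq:twoscale}
\#\big(\mU\cap B(X^n,2^{-j})\big)\leq2^{n(H_l-H_j+8)}\quad\text{for }j_1\leq j\leq j_0.
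\end{equation}
This is the counterpart for sources of the local covering number in \cite{HS26}.

Condition on a value of $X^n$ with these properties. Call $u\in\mU$ \textit{bad} if
\[
\|u-X^n\|>2^{-j_0-1}\qquad\text{and}\qquad|A(u-X^n)|\leq6\cdot2^{-l}\sqrt k.
\]
We apply \eqref{eq:smallball} with $t=6\cdot2^{-l}$. In the second case this is allowed for large $n$ by Lemma \ref{lem:matrix}(3), since the coordinates of $u-X^n$ are bounded by $2b$. For $j_1\leq j\leq j_0$, the expected number of bad points with $2^{-j-1}<\|u-X^n\|\leq2^{-j}$ is at most
\[
2^{n(H_l-H_j+8)}\,2^{-k(l-j-5)}=2^{n(\psi(l)-\psi(j)+5R+8+o(1))},
\]
which tends to zero by \eqref{eq:record}. The expected number with $\|u-X^n\|>2^{-j_1}$ is at most $2^{n(H_l+2)}2^{-k(l-j_1-4)}$, which tends to zero by \eqref{eq:far}. So with high probability there are no bad points. By Lemma \ref{lem:matrix}(1), with high probability also $|A(X^n-[X^n]_l)|\leq2^{1-l}\sqrt k$.

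Suppose that all these events hold, and let $y=AX^n+e$ with $|e|\leq2^{1-l}\sqrt k$. Then $[X^n]_l$ is one of the candidates of the decoder. The output $u$ has at least the same weight, so $u\in\mU$. It satisfies $|A(u-X^n)|\leq|Au-y|+|e|\leq6\cdot2^{-l}\sqrt k$ and is not bad. Hence $\|u-X^n\|\leq2^{-j_0-1}$.
\end{proof}

\begin{prop}\label{prop:upper}
Let $X$ be ergodic, $0<s<R$ and $C\geq0$. Suppose that $H_l-H_j\leq s(l-j)+C$ for all $0\leq j\leq l$, and put
\[
m=\Big\lceil\frac{C+H_0+1+c}{R-s}\Big\rceil.
\]
Then the last assertion of Theorem \ref{thm:main} holds with $K=2^m$, and for every $\xi$
\[
\zeta_\xi(X,R)\leq\max\{4^{m+1},\Var X_0\}.
\]
Moreover, $\zeta_\opt(X,R)\leq4\zeta_\G(X,R)$.
\end{prop}

\begin{proof}
Let $l\geq0$. For $j<0$ we have $H_l-H_j\leq H_l\leq H_0+sl+C$. Hence
\begin{equation}\label{eq:allj}
H_l-H_j\leq s(l-j)+C+H_0(X)+1\quad\text{for all }j\leq l.
\end{equation}
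This implies \eqref{eq:record} with $j_0=l-m$, and Proposition \ref{prop:decoder} gives the first claim.

Now let $\xi$ be arbitrary. For $\sigma>1$ we have $D_\xi\leq\Var X_0\leq\sigma^2\Var X_0$. Otherwise choose $l\geq0$ with $2^{-l-1}<\sigma\leq2^{-l}$. For $b\in\N$, let $\widetilde X_i$ be the point of $[-b,b]$ nearest to $X_i$. This is an ergodic source, and $[\widetilde X_i]_j$ is a function of $[X_i]_j$ for $j\geq0$. Take $b$ so large that
\[
\E(X_0-\widetilde X_0)^2<4^{-l-2},\qquad H([X_0]_j\mid[\widetilde X_0]_j)\leq1\quad(0\leq j\leq l).
\]
The latter is possible because $H([X_0]_j)<\infty$. Then $H_l(\widetilde X)\leq H_l(X)$, and $H_j(\widetilde X)\geq H_j(X)-1$ for $0\leq j\leq l$. So the entropy rates of $\widetilde X$ also satisfy \eqref{eq:allj} for this $l$. Write
\[
Y=A\widetilde X^n+e,\qquad e=\sigma N+A(X^n-\widetilde X^n).
\]
With high probability $\|X^n-\widetilde X^n\|\leq2^{-l-2}$ and $|N|\leq\frac32\sqrt k$, so $|e|\leq2^{1-l}\sqrt k$ by Lemma \ref{lem:matrix}(1). Proposition \ref{prop:decoder}, applied to $\widetilde X$, gives
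\[
\|\Delta_l^b(A,Y)-X^n\|\leq2^{m-l-1}+2^{-l-2}\leq2^{m+1}\sigma
\]
with high probability. By Lemma \ref{lem:mse}, $D_\xi(R,\sigma)\leq4^{m+1}\sigma^2$.

Finally, for Gaussian $A$ the matrix $A/2$ satisfies $\sum_i|a_i|^2\leq k$ with high probability. Observing $\frac12AX^n+\sigma N$ is equivalent to observing $AX^n+2\sigma N$. Choosing the best admissible realization gives $D_\opt(R,\sigma)\leq D_\G(R,2\sigma)$.
\end{proof}

\subsection{Calculation of the threshold: lower bound}
We give the decoder the signal at the coarse scale $2^{-j}$ for free. A linear measurement can then carry only about $l-j$ further bits at noise level $2^{-l}$, however it is chosen.

\begin{prop}\label{prop:lower}
For every source, every $R>0$ and all integers $j\leq l$,
\[
H_l-H_j\leq R(l-j+1)+4+\tfrac12\log\big(1+4^lD_\ad(R,2^{-l})\big).
\]
\end{prop}

\begin{proof}
Fix a scheme with $\sigma=2^{-l}$ and error $D$. Let $U=[X^n]_l$ and $W=X^n+2^{-j}Z$, where $Z$ is a standard Gaussian vector independent of $X,N,\omega$. Since $U$ is a function of $X^n$, and $\omega$ is independent of $(X^n,W)$,
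\begin{equation}\label{eq:chain}
H(U)\leq I(X^n;W)+I(X^n;Y\mid W,\omega)+H(U\mid Y,\omega).
\end{equation}
We bound each term by using that Gaussian vectors maximize differential entropy for a given second moment.

The coordinates of $W-[X^n]_j$ have second moments at most $2\cdot4^{-j}$. Therefore
\begin{equation}\label{eq:side}
I(X^n;W)\leq H([X^n]_j)+I(X^n;W\mid[X^n]_j)\leq H([X^n]_j)+\tfrac n2.
\end{equation}

Given $W,\omega,Y_1,\ldots,Y_{i-1}$, the vector $a_i$ is known. So $Y_i$ may be replaced by
\[
Y_i-\langle a_i,W\rangle=-2^{-j}\langle a_i,Z\rangle+\sigma N_i.
\]
The variables $a_i,Z,N_i$ are independent, so this has second moment $4^{-j}\E|a_i|^2+\sigma^2$. If $X^n$ is given as well, it is Gaussian of variance $\sigma^2$. By the chain rule and the concavity of the logarithm,
\[
\begin{split}
I(X^n;Y\mid W,\omega)&\leq\sum_{i=1}^k\tfrac12\log\big(1+4^{l-j}\E|a_i|^2\big)\\
&\leq\tfrac k2\log(1+4^{l-j})\leq Rn(l-j+1).
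\end{split}
\]

Let $V$ be uniform on $[0,2^{-l})^n$ and independent of everything else, and put $\widehat X=\E[X^n\mid\omega,Y]$. Then $\E\|U+V-\widehat X\|^2\leq2\cdot4^{-l}+2D$. Hence
\begin{equation}\label{eq:residual}
H(U\mid Y,\omega)=h(U+V\mid Y,\omega)+nl\leq\tfrac n2\log\big(4\pi e(1+4^lD)\big).
\end{equation}
Insert the three bounds in \eqref{eq:chain} and note that $\frac12+\frac12\log(4\pi e)<4$. Divide by $n$, take the infimum over schemes, and let $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $\zeta_\ad(X,R)<\infty$, Proposition \ref{prop:lower} shows that $H_l-H_j-R(l-j)$ is bounded above, so $\madim(X)\leq R$. Since $D_\ad\leq\min\{D_\opt,D_\xi\}$, all three thresholds are at least $\madim(X)$. If $R>\madim(X)$, Proposition \ref{prop:upper} applies with any $s$ strictly between these two numbers. It gives the opposite inequalities and the assertion about $\Delta_l$.
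\end{proof}

\begin{rem}
The lower bound also holds for nonlinear encoders $f:\R^n\to\R^k$ whose Euclidean Lipschitz constants are bounded by some $L$ independent of $n$ and $\sigma$. Indeed, $\E|Y-f(W)|^2\leq L^24^{-j}n+k\sigma^2$, and only the additive constant in Proposition \ref{prop:lower} changes. So when $\alpha<\beta$ in Corollary \ref{cor:gap}, the encoders which work at rates below $\beta$ cannot be uniformly Lipschitz.
\end{rem}

\subsection{Calculation of the error for Gaussian matrices}\label{sec:scale}

\begin{proof}[Proof of Theorem \ref{thm:scale}]
Let $\sigma=2^{-l}$, and let $j$ minimize $\psi$ on $(-\infty,l]$. With high probability $|\sigma N|\leq2^{1-j}\sqrt k$. Apply Proposition \ref{prop:decoder} with $j$ in place of $l$ and with $j_0=\min J_l-1$. Together with Lemma \ref{lem:mse}, this gives the upper bound.

For the lower bound put $j_0=\max J_l+1\leq l$. Then $j<j_0$ and
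\begin{equation}\label{eq:above}
\psi(w)\geq\psi(j)+c\quad\text{for }j_0\leq w\leq l.
\end{equation}
Let $g(x)=\exp(-|Y-Ax|^2/2\sigma^2)$. The conditional law of $X^n$ given $(A,Y)$ is $g\,d\mu_n/\Lambda$, where $\Lambda=\int g\,d\mu_n$. We show that it gives little mass to $B(X^n,2^{-j_0})$. Put
\[
\Lambda'=\int_{B(X^n,2^{-j_0})}g\,d\mu_n.
\]

Given $X^n$, the vector $Y-Ax$ has independent centred Gaussian coordinates of variance $\|X^n-x\|^2+\sigma^2$. Hence
\[
\E[g(x)\mid X^n]=\big(2+4^l\|X^n-x\|^2\big)^{-k/2}.
\]
This is at most $2^{-k(l-w-1)}$ on the shell $2^{-w-1}<\|x-X^n\|\leq2^{-w}$. For $w=l$ the same bound holds on the whole ball $B(X^n,2^{-l})$. Apply Lemma \ref{lem:mass} to $Q_n=\mu_n$ at the levels $j_0\leq w\leq l$, and then Markov's inequality conditionally on $X^n$. With high probability,
\begin{equation}\label{eq:numerator}
\Lambda'\leq2^n\sum_{w=j_0}^l2^{-n(H_w-6)-k(l-w-1)}.
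\end{equation}

Next, let $p$ be the conditional density of $Y$ given $A$ and $[X^n]_j$. Then
\[
\Lambda\geq\int_{P_j(X^n)}g\,d\mu_n=\mu_n(P_j(X^n))\,(2\pi\sigma^2)^{k/2}\,p(Y).
\]
Given $X^n$, the coordinates of $Y-A[X^n]_j$ are independent centred Gaussians of variance at most $2\cdot4^{-j}$. So with high probability $Y$ lies in the Euclidean ball of radius $2^{1-j}\sqrt k$ about $A[X^n]_j$. By \eqref{eq:volume} this ball has volume at most $v=(2\pi e)^{k/2}2^{(1-j)k}$. The probability that $Y$ lies in it and $p(Y)<2^{-n}/v$ is at most $2^{-n}$. Using \eqref{eq:smb} and $2\sqrt e<4$, we obtain with high probability
\begin{equation}\label{eq:denominator}
\Lambda\geq2^{-n(H_j+2)-k(l-j+2)}.
\end{equation}

By \eqref{eq:above}, \eqref{eq:numerator} and \eqref{eq:denominator}, with high probability
\[
\frac{\Lambda'}{\Lambda}\leq\sum_{w=j_0}^l2^{-n(\psi(w)-\psi(j)-3R-9)}\leq(l-j_0+1)2^{-n}.
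\]
Since $\Lambda'/\Lambda\leq1$, its expectation tends to zero. Let $X'$ be a conditionally independent copy of $X^n$ given $(A,Y)$. We have shown that $\|X'-X^n\|>2^{-j_0}$ with high probability. As $\E\|X'-X^n\|^2$ is twice the error, $D_\G(R,2^{-l})\geq\frac12\,4^{-j_0}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:holder}]
The function $D_\G(R,\cdot)$ is bounded by $\Var X_0$. It is non-decreasing, since the decoder can add noise. So it is enough to consider $\sigma=2^{-l}$ with $l$ large.

If $R>\underline d(X)$, then $\inf\psi=-\infty$, so $\min J_l\to\infty$ and the error tends to zero. If $R<\underline d(X)$, then $\psi(j)\to+\infty$ as $j\to\infty$. So $\max J_l$ is bounded and the error is bounded away from zero. This proves the first formula.

Let $\mrdim^\theta(X)<s<R$ and $\psi_s(j)=H_j-sj$. By Proposition \ref{prop:compare}, $\inf\psi_s=-\infty$. So the largest minimizer $w$ of $\psi_s$ on $(-\infty,l]$ tends to infinity with $l$. For large $l$, \eqref{eq:spectrum} provides $w'\in(w,w/\theta]$ with $\psi_s(w')\leq\psi_s(w)$. The choice of $w$ forces $w'>l$, and so $w>\theta l$. For $j\leq w$ we have $\psi(j)-\psi(w)\geq(R-s)(w-j)$. Therefore $\min J_l\geq\theta l-c/(R-s)$, and $D_\G(R,2^{-l})=O(4^{-\theta l})$.

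Now let $R<s<\mrdim^\theta(X)$, and fix $q\in\N$. There are arbitrarily large $j$ such that
\[
\psi(w)-\psi(j)\geq(s-R)(w-j)\quad\text{for }j\leq w\leq w_1:=\lfloor j/\theta\rfloor.
\]
Put $l=w_1+q$. For $w_1\leq w\leq l$ we have $\psi(w)-\psi(j)\geq(s-R)(w_1-j)-Rq$, which exceeds $c$ if $j$ is large. Thus $l\notin J_l$ and $\max J_l\leq j+c/(s-R)$. Since $j\leq\theta(l-q+1)$, Theorem \ref{thm:scale} gives
\[
4^{\theta l}D_\G(R,2^{-l})\geq\tfrac18\,4^{\theta(q-1)-c/(s-R)}.
\]
As $q$ is arbitrary, $D_\G(R,\sigma)/\sigma^{2\theta}$ is unbounded.
\end{proof}

\subsection{Relations with subshifts}

\begin{proof}[Proof of Theorem \ref{thm:subshift}]
Let $\madim(\mS)<s<R$. By Proposition \ref{prop:vp}, the hypothesis of Proposition \ref{prop:upper} holds with one constant $C$ for all $X\in\mE(\mS)$. These sources have $H_0\leq1$ and $\Var X_0\leq1$. So $\zeta_\xi(X,R)$, $\zeta_\opt(X,R)$ and $\zeta_\ad(X,R)$ are bounded uniformly in $X$. Conversely, a uniform bound on any of the three is a uniform bound on $\zeta_\ad(X,R)$. Proposition \ref{prop:lower} then bounds $H_l(X)-H_j(X)-R(l-j)$ from above, uniformly in $X$, $j$ and $l$. Proposition \ref{prop:vp} gives $\madim(\mS)\leq R$.
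\end{proof}

In Example \ref{ex:harmonic}, each source separately has threshold zero, but no rate below one gives a bound common to all of them.

\section{On other possible formulae for the thresholds}\label{sec: other}\label{sec:other}

Corollary \ref{cor:gap} shows that the first inequality in \eqref{eq:known} can be strict. We close by doing the same for the second, and by explaining two features of our statements.

Let $X$ be memoryless and let $Z$ be an independent standard Gaussian variable. Put $\iota(u)=I(X_0;2^uX_0+Z)$, in bits. The identity of Guo, Shamai and Verd\'u \cite{GSV05} reads
\[
\iota'(u)=4^u\,\E\big(X_0-\E[X_0\mid2^uX_0+Z]\big)^2.
\]
So the upper MMSE dimension \cite{WV11} is $\limsup_{u\to\infty}\iota'(u)$. Estimate \eqref{eq:side} with $n=1$ gives $\iota(j)\leq H_j+\frac12$. The argument for \eqref{eq:residual}, with $l=j$ and the estimator $X_0+2^{-j}Z$, gives $H_j\leq\iota(j)+4$. The three terms of \eqref{eq:known} are therefore the upper limits of three slopes of $\iota$: the slope from the origin, the largest slope over a long window, and the slope at a point.

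\begin{example}
Let $E$ consist of the first $m$ integers in each consecutive block of $m^2$ integers. Then $\madim(X^E)=1/m$. Over each run of $m$ consecutive elements of $E$, the function $\iota$ increases by at least $m-5$. So the upper MMSE dimension is at least $1-5/m$, and it can be close to one while the threshold is close to zero.
\end{example}

\begin{rem}
The literal analogue of the mean Assouad spectrum of \cite{HS26} would use only $w=\lfloor j/\theta\rfloor$ in \eqref{eq:spectrum}. This is an upper bound for the threshold in Corollary \ref{cor:holder}, but it need not be sharp. In Example \ref{ex:spectrum} with $\theta=\frac14$, the choice $j=2\cdot4^m$ shows that it is at least $\frac23$, whereas the threshold is $\frac13$. The minimum over $w$ appears because a decoder may work at any scale above the noise level.
\end{rem}

\begin{rem}
Ergodicity cannot be dropped from Theorem \ref{thm:main}. Let $X$ be identically zero with probability $\frac12$, and otherwise memoryless and uniform on $[0,1]$. Then $H_j=j/2$ for $j\geq0$, so $\madim(X)=\frac12$. Revealing the component to the decoder shows that $D_\G$ is at least half its value for the uniform source. Hence $\mR_\G(X)\geq1$.
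\end{rem}

\end{document}
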